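\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Encoding cutsets and $p_c<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raoufi \& Yadin proved that $p_c<1$ for every finitely generated group that has an
infinite, finitely generated, normal subgroup of infinite index.
We give a short proof of their theorem from first principles.

The proof describes each minimal cutset of size $n$ by a word of length $O(n)$ in three
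letters. The description is deterministic, and its length is bounded using the
Cauchy--Schwarz inequality and Pythagoras' theorem.
\end{abstract}

\maketitle

\section{Introduction}

In Bernoulli site percolation, the vertices of a graph are declared open independently with
probability $p$, and one asks whether the open vertices form an infinite cluster.
By Peierls' argument, they do so for some $p<1$ provided that the number of minimal cutsets
around a vertex grows at most exponentially in their size.
In $\Z^2$ this is seen by walking along the cutset and writing down the steps.
In a general Cayley graph a minimal cutset may be too scattered to walk along.
The purpose of this note is to show that it can still be written down with a bounded number of
letters per vertex.

\subsection{Percolation on groups}

Throughout, $G$ is an infinite group with identity $1$ and a finite symmetric generating set
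$S$. The Cayley graph $\Gamma$ joins $x$ to $xs$ for all $x\in G$ and $s\in S$, and $|g|_S$
is the word length of $g$. We write $\bbP_p$ for the law of site percolation on $\Gamma$, and
$p_c(\Gamma)$ for the infimum of those $p$ at which $1$ has positive probability of lying in
an infinite open cluster. By $p_c(G)<1$ we mean that $p_c(\Gamma)<1$ for every choice of $S$.

The context is the following conjecture, which has been settled in \cite{DGRSY}.

\begin{conj}[Benjamini \& Schramm \cite{BS96}]\label{conj:BS}
If $G$ is not virtually cyclic, then $p_c(G)<1$.
\end{conj}

We give a new proof of the main theorem of \cite{RY}.

\begin{thm}[Raoufi \& Yadin]\label{thm:main}
Suppose that the finitely generated group $G$ has a normal subgroup $N$ which is finitely
generated, infinite, and of infinite index. Then $p_c(G)<1$.
\end{thm}

\subsection{Earlier proofs}

The proof in \cite{RY} has three cases, according to the growth of $N$. It relies on
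exponential intersection tails, heat kernel bounds from evolving sets, the isoperimetric
inequality of \cite{CSC}, and Gromov's theorem on groups of polynomial growth.
Theorem \ref{thm:main} also follows from each proof of Conjecture \ref{conj:BS}.
Duminil-Copin, Goswami, Raoufi, Severo \& Yadin \cite{DGRSY} use the Gaussian free field, and
Easo, Severo \& Tassion \cite{EST} count cutsets with a transient random walk.
Both treat groups of small growth separately, through Gromov's theorem.

The simplest earlier route that we know of comes from the 2026 notes \cite{Cut}, which prove
$p_c<1$ for graphs of isoperimetric dimension greater than $1$. We rely on the account of these
notes by Hartarsky, Severo \& Teixeira \cite{HST}, who extend them to weighted graphs.
On this route one establishes an isoperimetric inequality for $\Gamma$ and runs a variant of
Karger's random contraction algorithm. The probability that the algorithm ends at a prescribed
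edge cutset is expressed through a product over all the contractions, and this product is
bounded from below using the isoperimetric profile. One then applies Peierls' argument and
passes from bond to site percolation.

Of these steps we keep only Peierls' union bound. Vertex cutsets are counted directly, by an
injection into a set of words, and the analysis of this injection amounts to checking that one
quantity drops by at least $1$ with each letter. There is no auxiliary random process, no
isoperimetric inequality and no division into types of groups, and the proof of
Theorem \ref{thm:main} quotes no result from the literature. On the other hand, our
Lemma \ref{lem:norm} uses the translations of the group, so we do not recover the results of
\cite{Cut,HST} on general graphs.

\subsection{Other groups}

The subgroup $N$ serves only to show that $G$ grows at least quadratically.
So, with one classical fact about linear growth, the same proof gives Conjecture \ref{conj:BS}
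in the uniform form due to Panagiotis \& Severo \cite{PS}.

\begin{cor}\label{cor:gap}
If $G$ is not virtually cyclic, then $p_c(\Gamma)\le 1-3^{-386}$ for every Cayley graph
$\Gamma$ of $G$.
\end{cor}

\section{Deterministic tools}

For a finite set $A\subset G$, let $\p A=AS\setminus A$ be its outer vertex boundary.
A {\bf cutset} is a set of the form $\p A$, where $A$ is finite and $1\in A$.
It is {\bf minimal} if none of its proper subsets is a cutset.
Cutsets are non-empty, because $\Gamma$ is infinite and connected.
A norm is {\bf Euclidean} if it comes from an inner product.

\subsection{A norm from quadratic growth}

The first lemma is a Sobolev-type inequality, proved by the standard device of comparing a
function with its averages on dyadic scales. The estimate \eqref{eq:translate} for translates
is the one used by Coulhon \& Saloff-Coste \cite{CSC}.

\begin{lem}\label{lem:norm}
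Suppose that there are an integer $L$ and subsets $F_0=\{1\},F_1,F_2,\ldots$ of $G$ such that
\begin{equation}\label{eq:growth}
|F_k|=4^k \qquad\text{and}\qquad |g|_S\le L2^k \quad\text{for all } k\ge 0,\ g\in F_k .
\end{equation}
Let $C=48L$. Then there is a Euclidean norm $\|\cdot\|$ on the finitely supported real
functions on $G$ such that, for all such functions $f$ and all finite $A\subset G$,
\begin{equation}\label{eq:norm}
\|f\|_\infty\le\|f\| \qquad\text{and}\qquad \|\one_A\|^2\le C|\p A| .
\end{equation}
\end{lem}

\begin{proof}
Let $P_kf(x)=4^{-k}\sum_{g\in F_k}f(xg)$. As an average of translations, $P_k$ increases
neither $\|\cdot\|_\infty$ nor $\|\cdot\|_2$. By Cauchy--Schwarz,
$\|P_kf\|_\infty\le 2^{-k}\|f\|_2$. Define a quadratic form by the convergent series
\[
\|f\|^2=12\sum_{k\ge1}3^{-k}\,\|f-P_kf\|_2^2 .
\]
From $P_{k-1}f=P_{k-1}P_kf+P_{k-1}(f-P_kf)$ we get
\[
\|P_{k-1}f\|_\infty\le\|P_kf\|_\infty+2^{1-k}\|f-P_kf\|_2 .
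\]
Iterate this, noting that $P_0f=f$ and $\|P_kf\|_\infty\to0$, and then apply Cauchy--Schwarz
with $\sum_{k\ge1}4^{1-k}3^k=12$:
\[
\|f\|_\infty\le\sum_{k\ge1}2^{1-k}\|f-P_kf\|_2\le\|f\| .
\]
This is the first inequality. It also shows that the form is positive definite.

For $s\in S$ we have $|A\sd As|=2|As\setminus A|\le2|\p A|$. Since
$|A\sd Ags|\le|A\sd As|+|A\sd Ag|$, induction on the word length gives
\begin{equation}\label{eq:translate}
|A\sd Ag|\le 2\,|g|_S\,|\p A| \qquad\text{for all } g\in G .
\end{equation}
Now $P_k\one_A$ is the average of $\one_{Ag^{-1}}$ over $g\in F_k$, so
\[
\|\one_A-P_k\one_A\|_2^2\le\max_{g\in F_k}|A\sd Ag^{-1}|\le 2L2^k|\p A| .
\]
Hence $\|\one_A\|^2\le 24L|\p A|\sum_{k\ge1}(2/3)^k=48L|\p A|$.
\end{proof}

\subsection{Method of projections}

To describe $\p A$, we keep a guess $B$ for the set $A$ and test an edge leaving $B$.
Each test reveals either a new vertex of $\p A$ or a mistake in the guess, and
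\eqref{eq:norm} limits the number of mistakes.

The bound on mistakes is borrowed from learning theory. It is the projection form of
Novikoff's perceptron argument \cite{Nov}, applied to labelings of graphs by Herbster,
Pontil \& Wainer \cite{HPW} (see also \cite{HP}).
In percolation, the closest argument we know is that of Bassil \cite{Bas}, who bounds the
size of a greedily chosen set by increments of Dirichlet energy, as one step in counting
cutsets with the Gaussian free field. Counting cuts by a branching procedure with a decreasing
potential is familiar from the study of important separators \cite{CLL}.
What we believe to be new is the use of a mistake bound to encode cutsets.

\begin{lem}\label{lem:count}
If some Euclidean norm satisfies \eqref{eq:norm} with an integer $C$, then there are at most
$3^{(4C+1)n}$ minimal cutsets of size $n$.
\end{lem}

\begin{proof}
It is enough to fix a finite set $\Lambda\ni 1$ and to prove the bound for the minimal cutsets
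$\p A$ of size $n$ with $1\in A\subset\Lambda$. Let $\calH$ be the finite-dimensional space of
real functions on $G$ that vanish outside $\Lambda$, with the norm $\|\cdot\|$.
Fix also an enumeration of $G\times G$.

Given such a set $A$, run the following procedure. Its state consists of a function
$f\in\calH$ and a set $M\subset G$; initially $f=0$ and $M=\emptyset$. In each round put
\[
B=\{1\}\cup\{x\in G: f(x)\ge\tfrac12\}.
\]
If $\p B\subset M$, stop. Otherwise take the first pair of neighbors $(x,y)$ with $x\in B$ and
$y\in\p B\setminus M$. Write down the letter of the first case below that applies, and carry
out its instruction.
\begin{itemize}
\item[(a)] $x\notin A$: replace $f$ by its orthogonal projection onto $\{h\in\calH:h(x)=0\}$.
\item[(b)] $y\in A$: replace $f$ by its orthogonal projection onto $\{h\in\calH:h(y)=1\}$.
\item[(c)] $x\in A$ and $y\notin A$: add $y$ to $M$.
\end{itemize}

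We claim that each round lowers the non-negative quantity
\[
\Phi=4\,\|f-\one_A\|^2+|\p A\setminus M|
\]
by at least $1$. In case (c) this holds because $y\in\p A\setminus M$.
In the other cases, let $f'$ be the new function. In case (a) we have $x\ne1$, so
$f(x)\ge\frac12$ while $f'(x)=0$. In case (b) we have $f(y)<\frac12$ while $f'(y)=1$.
In both cases the affine hyperplane onto which we project contains $\one_A$, so by Pythagoras'
theorem
\[
\|f-\one_A\|^2-\|f'-\one_A\|^2=\|f-f'\|^2\ge\|f-f'\|_\infty^2\ge\tfrac14 .
\]
This proves the claim.

Initially $\Phi\le(4C+1)n$, so the procedure stops after writing at most $(4C+1)n$ letters.
Only vertices of $\p A$ are ever added to $M$, so at the end $\p B\subset M\subset\p A$.
As $\p B$ is a cutset and $\p A$ is minimal, $M=\p A$.

Pad the word arbitrarily to length $(4C+1)n$. The decision to stop and the pair $(x,y)$ depend
only on the current state, and the next state depends only on the current state and the
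letter. Thus the run can be replayed from the word without knowing $A$, and the word
determines $\p A$. There are $3^{(4C+1)n}$ words.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $S$ be any finite symmetric generating set of $G$.

\subsection{Quadratic growth}

Fix a finite symmetric generating set of $N$, and let $\ell$ be the largest $S$-length of its
elements. The corresponding Cayley graph of $N$ is infinite, connected and locally finite, so
it contains an infinite self-avoiding path $1=a_0,a_1,\ldots$. The same holds for the Cayley
graph of $G/N$ with respect to the image of $S$. Lifting, we obtain a path $1=u_0,u_1,\ldots$
in $\Gamma$ for which the cosets $Nu_j$ are distinct.

The products $a_iu_j$ are distinct: the coset of $a_iu_j$ determines $j$, and then $a_i$
determines $i$. Also $|a_iu_j|_S\le \ell i+j$. Therefore the sets
\[
F_k=\{a_iu_j : 0\le i,j<2^k\}
\]
satisfy $F_0=\{1\}$ and \eqref{eq:growth}, with $L=\ell+1$.

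\subsection{The union bound}\label{sec:peierls}

By Lemmas \ref{lem:norm} and \ref{lem:count}, there are at most $K^n$ minimal cutsets of size
$n$, where $K=3^{192L+1}$. Let $1-p=1/(3K)$.
If $1$ is open and its cluster $A$ is finite, then every vertex of $\p A$ is closed, and $\p A$
contains a minimal cutset. Hence
\[
\bbP_p[\,1\text{ is not in an infinite open cluster}\,]
\le(1-p)+\sum_{n\ge1}K^n(1-p)^n\le\frac13+\frac12<1 .
\]
Thus $p_c(\Gamma)\le1-3^{-192L-2}<1$. \qed

\section{Groups that are not virtually cyclic}

For the corollary alone, we quote the following result.

\begin{thm}[Wilkie \& van den Dries \cite{WvdD}]\label{thm:linear}
Let $G$ be an infinite group with a finite symmetric generating set $S$. If for some $r\ge1$
there are at most $r$ elements of word length exactly $r$, then $G$ is virtually $\Z$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
By Theorem \ref{thm:linear}, the sphere of radius $r$ in $\Gamma$ has more than $r$ elements
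for every $r$. So the ball of radius $2^{k+1}$ has more than $4^k$ elements. For $k\ge1$ let
$F_k$ consist of any $4^k$ of them, and let $F_0=\{1\}$. Then \eqref{eq:growth} holds with
$L=2$. Section \ref{sec:peierls} uses nothing else about $G$, and gives
$p_c(\Gamma)\le1-3^{-386}$.
\end{proof}

\end{document}
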